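# The Quark Confining Potential of Light-Front QCD to All Orders and the Collins–Soper Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The similarity renormalization group generates a logarithmic confining potential in the light-front Hamiltonian of heavy quarks. This potential has been known only to second order in the coupling. We show that with the sign generator the flow can be solved exactly in the valence sector. The potential at cutoff $\lambda$ is the logarithmic derivative of a Wilson loop with two static and four light-like sides, and it is free of small-$k^+$ divergences in every order. At large transverse separation $b$ it equals $4\lambda\mathcal D(b,\mu)$ plus a constant fixed by the heavy-quark jet mass, where $\mathcal D$ is the Collins–Soper kernel. On the longitudinal axis a light-like parallelogram takes the place of the kernel. We obtain the complete fourth-order potential at large distance in both cases and check its light-quark part by a direct calculation. The transverse force is fixed through eighth order by known results, and its coupling runs at the scale $1/b$. Finally, the potential bounds the rotationally invariant static energy from above and decreases to it as $\lambda\to0$.

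## I. Introduction

A Hamiltonian description of hadrons has to explain both why a few constituents suffice and where the force that confines them comes from. Wilson and his collaborators proposed to address these questions on the light front [1], using the similarity renormalization group [2] to remove large energy transfers. Perry found that the resulting Hamiltonian contains a logarithmic confining potential already at order $g^2$ [3,4]. Zhang derived this potential in light-front heavy quark effective theory and based a weak-coupling treatment of quarkonia on it [5].

The subject has since developed in several directions. Heavy-meson spectra were computed in Ref. [6]. With a gluon mass ansatz, the potential was found to be harmonic and isotropic at short distance, and logarithmic and anisotropic at long distance [7,8]. Most recently, Serafin, Gustin and Love obtained the effective Hamiltonian in all Fock sectors and showed that its infrared divergences cancel on color singlets [9].

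All these potentials are of second order, and to our knowledge no fourth-order term has been published. It has therefore remained open whether the infrared cancellation persists, and whether fourth-order divergences produce a linear potential, as was once suggested [10]. It is also unknown at what scale the coupling in the confining term should be taken, and how that term is related to the gauge-invariant static energy.

In this paper we answer these questions for static quarks, with a choice of generator for which the valence sector is exactly solvable. Our main result is

$$
2m_Q+V_\lambda(b)=2m_J+4\lambda\,\mathcal D(b,\mu)+O\!\left(\frac{1}{\lambda b^2}\right). \tag{1.1}
$$

It holds to all orders in the coupling, with logarithms understood in the error term. Here $m_Q$ is the pole mass, $m_J$ is the heavy-quark jet mass [11], and $\mathcal D$ is the Collins–Soper kernel [12,13], which governs the evolution of transverse momentum distributions. The potential of Refs. [3,5] is the one-loop term of Eq. (1.1).

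The sign generator was introduced into flow equations by Mielke [14]. It generates the Toda flow, whose solution by factorization is classical [15]. Wilson-line definitions of light-front amplitudes are discussed in Ref. [16], and a frequency-ordered evolution of light-front wave functions has been related to the Collins–Soper equation in Ref. [17]. The multi-loop values of $\mathcal D$, of the jet function and of the parallelogram are taken from the literature. What is new here is that these quantities determine the similarity Hamiltonian.

The solution of the flow is an algebraic identity. The large-distance formulas rest in addition on standard renormalization results and on an expansion in momentum regions, so they have the same status as other factorization formulas of perturbative QCD. We introduce no constituent gluon mass.

In Section II we solve the flow and express the potential through a Wilson loop. Section III gives the second-order potential in closed form. The all-order formulas are derived in Section IV and evaluated in Section V. Section VI discusses the weak-coupling treatment and the connection to the static energy, and Section VII is a summary.

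## II. Exact Valence Hamiltonian in the Similarity Renormalization Group Scheme

### A. Static quarks on the light front

We work in the rest frame of the heavy quarks, with

$$
n=(1,0,0,-1),\qquad \bar n=(1,0,0,1),\qquad v=\tfrac12(n+\bar n),
$$

and $k^+=n\cdot k$, $k^-=\bar n\cdot k$. The gauge is $A^+=0$, and there are $n_f$ massless flavors. For $m_Q\to\infty$, a heavy quark of residual momentum $k$ has the free light-front energy $k^-=-k^+$ [5]. It is convenient to use

$$
H=v\cdot P=\tfrac12(P^++P^-), \tag{2.1}
$$

measured from $2m_Q$. Since $P^+$ is kinematical and conserved, a similarity flow for $H$ is a similarity flow for $P^-$. The heavy quarks contribute nothing to the free part $H_0$. Each gluon or light quark contributes $\omega=(k^++k^-)/2>0$.

No derivative or spin matrix acts on the heavy fields in $H$, so their positions and spins are conserved. We put the quark at the origin and the antiquark at the light-front position

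$$
x=b_\perp+z\,n .
$$

The distance between the two world lines is $r=(b^2+z^2)^{1/2}$. Let $|x\rangle$ be the normalized color-singlet state of this pair with no other particles. In the singlet sector with these positions and spins, it is the only state on which $H_0$ vanishes.

### B. Solution of the flow in the valence sector

Let $E_i$ be the eigenvalues of $H_0$. We define $H_T=U_T^\dagger HU_T$ by

$$
\frac{dU_T}{dT}=U_TG_T,\qquad U_0=1,\qquad (G_T)_{ij}=-\tfrac12\,\mathrm{sgn}(E_i-E_j)\,(H_T)_{ij}. \tag{2.2}
$$

To first order the vertices acquire the similarity factor $e^{-T|E_i-E_j|/2}$, so the cutoff is

$$
\lambda=1/T .
$$

Spectators drop out of $E_i-E_j$. The flow therefore generates only connected interactions and can be solved order by order in $g$. It also conserves color and the heavy-quark positions and spins. The valence block of $H_T$ is thus a local potential,

$$
V_\lambda(x)=\langle x|H_T|x\rangle .
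$$

Every other state in the sector has $E_i>0$, so Eq. (2.2) gives

$$
G_T|x\rangle=-\tfrac12\,(H_T-V_\lambda)|x\rangle . \tag{2.3}
$$

The dressed state $\psi_T=U_T|x\rangle$ then obeys the closed equation

$$
\frac{d\psi_T}{dT}=-\tfrac12\,(H-V_\lambda)\,\psi_T . \tag{2.4}
$$

Hence $\psi_T$ is a multiple of $e^{-TH/2}|x\rangle$, and unitarity fixes its norm. With $W(T)=\langle x|e^{-TH}|x\rangle$ we obtain

$$
\psi_T=\frac{e^{-TH/2}|x\rangle}{\sqrt{W(T)}},\qquad V_\lambda(x)=-\frac{\partial}{\partial T}\ln W(T). \tag{2.5}
$$

*All Fock sectors and all orders in $g$ are included in Eq. (2.5).*

### C. Wilson loop and cancellation of divergences

We assume, as the approach of Ref. [1] requires, that the regulated Hamiltonian with its counterterms reproduces covariant QCD. The state $|x\rangle$ is then created by heavy fields carrying Wilson lines that run along $n$ to infinity [16]. These lines equal unity in the gauge $A^+=0$.

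Propagation for a time $t$ adds a Wilson line along $v$ for each heavy quark. Up to a constant factor, $\langle x|e^{-iHt}|x\rangle$ is therefore the vacuum expectation value of the Wilson loop on the contour $C-(C+x)$, where

$$
C:\quad \infty\,n\ \longrightarrow\ 0\ \longrightarrow\ tv\ \longrightarrow\ tv+\infty\,n . \tag{2.6}
$$

We call the pieces along $n$ rays and the pieces along $v$ segments. The function $W(T)$ is the continuation to $t=-iT$. Small longitudinal momenta are cut off at $k^+\sim\delta$, which amounts to switching off the rays smoothly at length $1/\delta$.

We use two known properties of such loops.

1. Apart from the renormalization of the coupling and the mass, their ultraviolet divergences are local and multiplicative. The renormalization factor depends on the cusps and the light-like sides, but not on the length of the time-like sides [18,19].

2. A color-singlet pair of parallel rays at transverse distance $b$ depends on $\delta$, as $\delta\to0$, through the factor $\delta^{2\mathcal D(b,\mu)}$. This is a property of the operator and holds in all its matrix elements [13,16]. The kernel satisfies

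$$
\frac{d\mathcal D(b,\mu)}{d\ln\mu}=\Gamma(a),\qquad a=\frac{\alpha_s(\mu)}{4\pi}, \tag{2.7}
$$

where $\Gamma=4C_Fa+\Gamma_1a^2+\cdots$ is the cusp anomalous dimension.

Our loop has one pair of rays at $x^+=0$ and one at $x^+=t$. The interval between points on different pairs has the form $T^2+2isT$ or $T^2+b^2+2isT$ with real $s$. It never vanishes, so the product of the two operators has no further short-distance singularity. For $b\neq0$ it follows that

$$
\delta\frac{\partial}{\partial\delta}\ln W=4\mathcal D(b,\mu). \tag{2.8}
$$

For $b=0$ the rays overlap and cancel beyond the pair, and $W$ does not depend on $\delta$.

Both the ultraviolet and the small-$k^+$ factors are independent of $T$, and so they drop out of Eq. (2.5). *The singlet potential is finite to all orders once the coupling and the mass are renormalized.*

## III. The Second-Order Potential at All Distances

We first make contact with the known potential by a Hamiltonian calculation. Let $h_k$ be the matrix element for emitting one gluon from $|x\rangle$. Summed over colors and polarizations,

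$$
|h_k|^2=2g^2C_F\frac{k_\perp^2}{k^{+2}}(1-\cos k\cdot x),\qquad \frac{k_\perp^2}{k^{+2}}=\frac{2\omega}{k^+}-1 .
$$

At second order, Eq. (2.5) is the instantaneous interaction minus $\sum_k|h_k|^2(1-e^{-T\omega})/\omega$. Without the exponential, these terms combine into the Coulomb potential and the mass renormalization [3,5]. Therefore

$$
V_\lambda=-\frac{C_F\alpha_s}{r}+2g^2C_F\int\!\frac{d^3k}{(2\pi)^32\omega}\,e^{-T\omega}\left(\frac2{k^+}-\frac1\omega\right)(1-\cos k\cdot x). \tag{3.1}
$$

Replacing $e^{-T\omega}$ by $\theta(\lambda-\omega)$ gives the potential of Ref. [5]. The cutoff written there as $\lambda^2/K^+$ is our $2\lambda$.

To evaluate the integral, write $1/k^+=\int_0^\infty ds\,e^{-sk^+}$ and $e^{-T\omega}/\omega=\int_T^\infty d\tau\,e^{-\tau\omega}$, and use

$$
\int\!\frac{d^3k}{(2\pi)^32\omega}\,e^{-ik\cdot w}=-\frac1{4\pi^2w^2}.
$$

With $Y(\tau)=b^2+\tau^2+2iz\tau$, the second term of Eq. (3.1) becomes

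$$
\frac{2C_F\alpha_s}{\pi}\left[\frac1T\ln\frac{|Y(T)|}{T^2}-\frac1T+\mathrm{Re}\int_T^\infty\frac{d\tau}{Y(\tau)}\right]. \tag{3.2}
$$

Since $Y=(\tau+iz)^2+r^2$, the remaining integral is elementary, and

$$
V_\lambda=\frac{C_F\alpha_s\lambda}{\pi}\left\{\ln\!\big[(1+\lambda^2b^2)^2+4\lambda^2z^2\big]-2-\frac{\arg(\lambda^2b^2-1+2i\lambda r)}{\lambda r}\right\}, \tag{3.3}
$$

with the argument taken in $(0,\pi)$.

For $\lambda r\ll1$ this is $-C_F\alpha_s/r+4C_F\alpha_s\lambda^3r^2/3\pi$, a Coulomb potential plus an isotropic oscillator, as found in Refs. [7,8]. At large distance it grows as $(4C_F\alpha_s\lambda/\pi)\ln b$ off the axis and as $(2C_F\alpha_s\lambda/\pi)\ln|z|$ on it. Both coefficients agree with Ref. [5].

## IV. Quark Confining Potential to All Orders

### A. Separation of scales

Equation (3.3) suggests two large-distance regimes, each with its own length $R\gg T$:

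- **Off the axis:** $b\gg T$ and $b^2\gg|z|T$, with $R=b$. At large $r$ this includes every fixed direction except the axis.
- **On the axis:** $b=0$ and $|z|\gg T$, with $R^2=2|z|T$.

We expand the loop in momentum regions [20]. The current with which it couples to a gluon is proportional to

$$
\big(1-e^{it\,v\cdot k}\big)\big(1-e^{ik\cdot x}\big)\left(\frac{v^\mu}{v\cdot k}-\frac{n^\mu}{n\cdot k}\right). \tag{4.1}
$$

Each factor expresses a cancellation between Wilson lines, which holds for any number of gluons.

- Fields with $T\,v\cdot k\ll1$ cannot separate the initial rays from the final ones.
- Fields with $|k\cdot x|\ll1$ cannot separate $C$ from $C+x$.
- Fields with $k^+\gg k^-$ couple only through the component along $n$, and the projection of $C$ on that direction is traversed forth and back.

In each case oppositely oriented lines cancel up to a power correction. Fields with $k^-\gg1/T$ do not reach from $x^+=0$ to $x^+=t$, and give only the $T$-independent factors of Section II C.

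What remains are the regions in which both phases in Eq. (4.1) are at least of order one, with $k^+\lesssim k^-\sim1/T$. The integrals between the two ends of this range are scaleless. The ends are

$$
(k^+,k^-,k_\perp)\sim\Big(\frac1T,\frac1T,\frac1T\Big),\qquad (k^+,k^-,k_\perp)\sim\Big(\frac T{R^2},\frac1T,\frac1R\Big). \tag{4.2}
$$

We call them the short-distance and the long-distance modes.

The short-distance modes stay within a distance of order $T$ of one segment and cannot connect the two quarks. We integrate them out in the background of the long-distance field, whose components scale like its momenta. Near a segment, the background is to leading power a field $A^-$ that depends on $x^+$ alone.

Such a field is a pure gauge, generated by the Wilson line along $\bar n$ through the quark. We remove it by a gauge transformation, as in the decoupling argument of Ref. [21]. The short-distance integral then takes its vacuum value, which is the unit color matrix times

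$$
B(T,\mu)=\frac1{N_c}\Big\langle\mathrm{tr}\,P\exp\Big(ig\int_C A\Big)\Big\rangle . \tag{4.3}
$$

Undoing the gauge transformation leaves a light-like Wilson line $t\bar n/2$ in place of the segment $tv$. Doing this for both quarks gives

$$
W=B(T,\mu)^2\,S(T,z,b,\delta,\mu)\,\big[1+O(T^2/R^2)\big], \tag{4.4}
$$

where $S$ is the original loop with both segments made light-like.

To see the size of the error, note that terms in the background expansion with one transverse index vanish, because the short-distance integral contains no transverse vector. All other terms are suppressed by at least $T^2/R^2$.

The function $B$ is the position-space jet function of a heavy quark [11,22], denoted $m\tilde B(y,\mu)$ in Ref. [11], at $iy=T/2$. It does not depend on $\delta$. By invariance under $x^\mu\to-x^\mu$, it is also the same for rays along $n$ and along $-n$. We define

$$
j(T,\mu)=-T\frac{\partial}{\partial T}\ln B,\qquad \frac{dj}{d\ln\mu}=-2\Gamma . \tag{4.5}
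$$

The second equation follows from Eq. (24) of Ref. [11].

### B. The potential off the axis

The loop $S$ no longer contains the vector $v$. A longitudinal boost maps $(T,z,\delta)$ to $(\kappa T,z/\kappa,\kappa\delta)$ and leaves $S$ unchanged. Hence

$$
\left(T\frac{\partial}{\partial T}-z\frac{\partial}{\partial z}+\delta\frac{\partial}{\partial\delta}\right)\ln S=0 . \tag{4.6}
$$

This is the same use of boost invariance as in the collinear anomaly [23].

By Eqs. (2.8) and (4.4), the third term equals $4\mathcal D(b,\mu)$. In the second term, $z$ enters only through $zT/b^2$ as $\delta\to0$. The loop is regular at $z=0$, since the two contours remain a transverse distance $b$ apart, and it is even in $z$ by charge conjugation. The second term is therefore of order $z^2T^2/b^4$.

Inserting Eqs. (4.4) and (4.6) into Eq. (2.5), we find

$$
\boxed{\,V_\lambda=\lambda\left[4\mathcal D(b,\mu)+2j(1/\lambda,\mu)+O\!\left(\frac1{\lambda^2b^2},\frac{z^2}{\lambda^2b^4}\right)\right]\,} \tag{4.7}
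$$

The $\mu$ dependence cancels to all orders between Eqs. (2.7) and (4.5). This is a check, since those two equations come from different Wilson-line configurations.

The combination $m_Q+\lambda j$ is the jet mass of Ref. [11], with its scale parameter set to $2e^{-\gamma_E}\lambda$. Equation (4.7) is thus Eq. (1.1). *Off the axis, the confining potential depends only on the transverse distance, and its shape is that of the Collins–Soper kernel.*

### C. The potential on the axis

For $b=0$, the loop $S$ is the light-like parallelogram $W_\square$ with sides $zn$ and $t\bar n/2$. Therefore

$$
V_\lambda=\lambda\left[2j-T\frac{\partial}{\partial T}\ln W_\square+O\!\left(\frac1{\lambda|z|}\right)\right]. \tag{4.8}
$$

Introduce

$$
L(X)=\ln\frac{X\mu^2e^{2\gamma_E}}4,\qquad L_R=L(R^2),\qquad L_T=L(T^2).
$$

The two invariants of the parallelogram are $\pm2izT$, so $W_\square$ is a function of $a$ and $L_R$. It obeys [19,24]

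$$
\frac{d\ln W_\square}{d\ln\mu}=-4\Gamma L_R-\Gamma_\square .
$$

Using $T\partial_TL_R=1$ and $\beta=da/d\ln\mu=-2\beta_0a^2+\cdots$, this gives

$$
-T\frac{\partial}{\partial T}\ln W_\square=2\Gamma L_R+\frac12\Gamma_\square+\frac\beta2\,\frac{\partial\ln W_\square}{\partial a}. \tag{4.9}
$$

The $\mu$ dependence again cancels in Eq. (4.8).

## V. The Fourth-Order Potential and the Running of the Confining Force

### A. Explicit result

With $\beta_0=\frac{11}3C_A-\frac23n_f$, the two-loop kernel in the $\overline{\rm MS}$ scheme is [23,25]

$$
\mathcal D(R,\mu)=2aC_FL_R+a^2\left[\beta_0C_FL_R^2+\tfrac12\Gamma_1L_R+d_2\right], \tag{5.1}
$$

$$
\Gamma_1=4C_F\left[\tfrac53\beta_0+\tfrac{4-\pi^2}3C_A\right],\qquad d_2=C_F\left[\tfrac{28}9\beta_0+\left(\tfrac{32}9-14\zeta_3\right)C_A\right].
$$

The Laplace transform of the two-loop jet function, Eqs. (36) and (38) of Ref. [11], gives

$$
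\begin{aligned}
j=-4aC_F(L_T+1)-a^2C_F\Big\{&\beta_0\left[2L_T^2+\tfrac{32}3L_T+\tfrac{188}9\right]\\
&+C_A\left[\tfrac43(4-\pi^2)L_T+\tfrac{40}9-\tfrac{4\pi^2}3-20\zeta_3\right]\Big\}.
\end{aligned} \tag{5.2}
$$

For the parallelogram we need [19,24]

$$
\ln W_\square=-aC_F\left(4L_R^2-\tfrac{\pi^2}3\right)+O(a^2),\qquad \Gamma_\square=\left(8d_2-\tfrac{4\pi^2}3\beta_0C_F\right)a^2+O(a^3).
$$

Through two loops, the right side of Eq. (4.9) is then $4\mathcal D(R,\mu)-\pi^2\beta_0C_Fa^2$.

Both regimes can now be written in one formula. Let $\ell=\ln(\lambda^2R^2)=L_R-L_T$, and let $\eta=0$ off the axis and $\eta=1$ on it. Then

$$
\boxed{\begin{aligned}
V_\lambda=8aC_F\lambda\,\Big\{\ell-1&+a\beta_0\Big[\tfrac12(L_R^2-L_T^2)+\tfrac53\ell-L_T-\tfrac{11}3-\eta\tfrac{\pi^2}8\Big]\\
&+aC_A\Big[\tfrac{4-\pi^2}3\,\ell+\tfrac{2+\pi^2}3-2\zeta_3\Big]+O(a^2)\Big\}
\end{aligned}} \tag{5.3}
$$

This is the complete large-distance potential through order $g^4$. Its first term agrees with the Hamiltonian result (3.3), including the constant $-1$.

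### B. A direct check at fourth order

The terms of order $g^2$ and $g^4n_f$ in $\ln W$ come from a single gluon line, and we can compute them without factorization. In Feynman gauge the propagator with one quark loop is $-g_{\mu\nu}\Delta(-y^2)$, up to a gradient that drops out on a closed contour. Here

$$
g^2\Delta(X)=\frac{4a}X\left[1+a\beta_f\left(L(X)+\tfrac53\right)\right],\qquad \beta_f=-\tfrac23n_f .
$$

Its primitive $\Phi$ is given by $g^2\Phi=4a\left[L+a\beta_f\left(\tfrac12L^2+\tfrac53L\right)\right]$. We have

$$
\ln W=g^2C_F\,[F(0)-F(x)],\qquad F(x)=\int_C\int_{C+x}dy\cdot dy'\,\Delta\big(-(y-y')^2\big).
$$

Exchanges between two rays vanish because $n^2=0$. Two points on the segments whose times differ by $u$ have the interval $X_\pm(u)=b^2-u^2\pm2zu$. Moving one of the points a distance $s$ along a ray changes this by $\pm2su$.

Each of the four segment–ray pairs therefore gives $\Phi(X_\pm)/2u$ after integration over $s$. The terms from $s=\infty$ cancel in $F(0)-F(x)$. Thus

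$$
F(x)=\sum_\pm\int_0^tdu\left[(t-u)\,\Delta(X_\pm)+\frac{\Phi(X_\pm)}u\right]. \tag{5.4}
$$

The divergence of the second term at $u=0$ is the small-$k^+$ divergence, and it is visibly independent of $t$.

We now differentiate, set $t=-iT$, and absorb $\int_0^\infty\Delta(\tau^2)d\tau$ into the pole mass. The result is

$$
V_\lambda=2g^2C_F\left[\frac{\mathrm{Re}\,\Phi(Y(T))-\Phi(T^2)}T-\int_T^\infty\!\Delta(\tau^2)\,d\tau-\mathrm{Re}\int_0^T\!\Delta(Y(\tau))\,d\tau\right]. \tag{5.5}
$$

It holds at all distances, with the axis understood as the limit $b\to0$. Since $\mathrm{Re}\int_0^\infty d\tau/Y=\pi/2r$, its $g^2$ term is exactly Eq. (3.3). The covariant loop and the light-front Hamiltonian calculation thus agree for all $b$ and $z$.

At large distance the last term of Eq. (5.5) is a power correction. In the other two terms,

$$
g^2\!\int_T^\infty\!\Delta(\tau^2)\,d\tau=\frac{4a}T\left[1+a\beta_f\left(L_T+\tfrac{11}3\right)\right],\qquad L(Y(T))\to L_R\pm\frac{i\pi\eta}2 .
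$$

These reproduce the whole $\beta_0$ bracket of Eq. (5.3) in both regimes. In particular, the constant $-\frac{11}3$ arose there as $\frac18\left(\frac{112}9-\frac{376}9\right)$, from two unrelated two-loop calculations.

### C. The scale of the coupling

The solution of Eq. (2.7) is

$$
\mathcal D(b,\mu)=\int_{\mu_b}^\mu\frac{d\mu'}{\mu'}\,\Gamma(a(\mu'))+d_2a_b^2+\cdots,\qquad \mu_b=\frac{2e^{-\gamma_E}}b,\qquad a_b=a(\mu_b).
$$

The jet function drops out of the force, and we obtain

$$
b\frac{\partial V_\lambda}{\partial b}=4\lambda\,b\frac{\partial\mathcal D}{\partial b}=4\lambda\left[\Gamma(a_b)+4\beta_0d_2a_b^3+O(a_b^4)\right]. \tag{5.6}
$$

The kernel is known at three and four loops [26,27], so the first equality fixes the force through order $g^8$. With the three-loop jet function [28], Eq. (4.7) also fixes the full off-axis potential at order $g^6$.

On the axis, Eq. (5.3) gives $z\,\partial_zV_\lambda=2\lambda\Gamma+O(a^3)$, with the coupling taken at $\mu=2e^{-\gamma_E}/\sqrt{2|z|/\lambda}$. The ratio of two between the transverse and longitudinal slopes therefore survives at fourth order, provided each coupling is evaluated at its own scale.

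*The cutoff sets the overall size of the transverse force, but the coupling in it runs at $1/b$.* Summing the leading logarithms gives

$$
V_\lambda\simeq\frac{8C_F\lambda}{\beta_0}\,\ln\frac{\alpha_s(1/b)}{\alpha_s(\lambda)} . \tag{5.7}
$$

At order $g^{2k}$ the large-distance potential is a polynomial of degree $k$ in $\ln R$. No linear term appears at any finite order.

The separation of scales requires $\lambda\gg\Lambda_{QCD}$, but it does not require $b\ll1/\Lambda_{QCD}$. Under the usual assumption that operator factorization extends beyond perturbation theory, Eq. (4.7) also applies at hadronic distances. The kernel is then the nonperturbative function extracted from Drell–Yan data and computed on the lattice [13,29].

### D. Three heavy quarks

Three quarks of $SU(3)$ have a unique color singlet, so Eq. (2.5) holds unchanged with three contours $C+x_i$. The exponent of a product of Wilson lines contains only connected color factors [30]. Through order $g^4$ it therefore has the form

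$$
\sum_iC_Fw_1+\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,w_2(x_{ij})+f^{abc}\,\mathbf T_1^a\mathbf T_2^b\mathbf T_3^c\,w_3 .
$$

The last term vanishes on the singlet, where $\mathbf T_3=-\mathbf T_1-\mathbf T_2$. The product $\mathbf T_i\cdot\mathbf T_j$ equals $-C_F/2$ for the baryon and $-C_F$ for the meson. Hence, at all distances,

$$
V^{QQQ}_\lambda=\frac12\sum_{i<j}V_\lambda(x_{ij})+O(g^6). \tag{5.8}
$$

## VI. Discussions on the Weak-Coupling Treatment and the Full QCD

We return to Eq. (2.5), which does not rely on perturbation theory. Let $E_0(r)$ be the lowest energy in the presence of the two sources. Since $H$ is the energy in their rest frame, $E_0$ is the ordinary static energy and depends on $r$ alone.

By the spectral theorem, $W(T)=\int d\rho(E)\,e^{-TE}$ with a positive measure supported on $E\ge E_0$. The potential is the mean of $E$ in the measure $e^{-TE}d\rho/W$, and its $T$ derivative is minus the variance. Thus

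$$
V_\lambda(x)\ge E_0(r),\qquad \frac{\partial V_\lambda}{\partial T}=-\big\|(H_T-V_\lambda)|x\rangle\big\|^2\le0 . \tag{6.1}
$$

If the valence state overlaps the bottom of the spectrum, as is assumed in any Wilson-loop determination of $E_0$, then also

$$
\lim_{\lambda\to0}V_\lambda(x)=E_0(r). \tag{6.2}
$$

*Lowering the cutoff lowers the potential monotonically to the static energy and restores rotational invariance.*

This makes the difference between QED and QCD precise. In QED without light fermions the loop exponentiates. Equation (3.3), with $C_F=1$, is then exact, and it tends to the Coulomb potential as $\lambda\to0$. A rising potential at fixed cutoff therefore does not establish confinement. Conversely, if the pure gauge theory satisfies $E_0(r)\ge\sigma r-c$, then the exact $V_\lambda$ rises at least linearly in every direction and for every cutoff.

The same formulas measure what a valence truncation leaves out. The norm in Eq. (6.1) is the total coupling of the valence state to all higher Fock sectors. Off the axis, Eq. (4.7) gives its square as $\lambda^2(4\mathcal D+2j-2T\partial_Tj)$.

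Suppose further that the ground state $\Omega$ is normalizable, and let $Z_\lambda=|\langle\Omega|\psi_T\rangle|^2$ be its valence probability at cutoff $\lambda$. Equation (2.4) gives $\partial_T\ln Z_\lambda=V_\lambda-E_0$, while $Z_\lambda\to1$ as $T\to\infty$. Therefore

$$
Z_\lambda=\exp\left[-\int_{1/\lambda}^\infty dT\,\big(V_{1/T}(x)-E_0(r)\big)\right]. \tag{6.3}
$$

Inserting Eq. (3.3) with $z=0$ and $\lambda b\gg1$ gives, to double-logarithmic accuracy,

$$
Z_\lambda\simeq\exp\left[-\frac{2C_F\alpha_s}\pi\ln^2(\lambda b)\right].
$$

In Ref. [5] the coupling was adjusted to keep the valence eigenvalue independent of the cutoff, and it became small at large cutoff. In the Hamiltonian studied here, the cutoff dependence of the valence block is compensated by the higher Fock sectors, and the coupling is the ordinary one. A perturbative valence description at distance $b$ requires both $\alpha_s(1/b)$ and $\alpha_s\ln^2(\lambda b)$ to be small. Raising the cutoff does not achieve this.

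## VII. Summary

We have solved the similarity flow with the sign generator in the valence sector of static quarks. The effective potential is the logarithmic derivative of a Wilson loop, and for color singlets it is finite in every order. At large distance it is given by the Collins–Soper kernel off the axis and by the light-like parallelogram on it, with a constant fixed by the heavy-quark jet function.

These formulas extend the confining potential from second order to all orders. They give the fourth-order result (5.3), the transverse force (5.6), and the baryon potential (5.8). The exact potential bounds the static energy from above and determines the valence probability.

Our results apply to the limit $m_Q\to\infty$ and to the generator (2.2). Other generators give the same second-order logarithm after a rescaling of the cutoff, but their higher-order coefficients may differ. At intermediate distances we have computed only the light-quark part of the fourth-order term. We have not proved that QCD confines, which by Eq. (6.2) is a statement about $V_\lambda$ as $\lambda\to0$. The $1/m_Q$ corrections needed for spectroscopy remain to be calculated.
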